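\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\FF}{\mathbb F}
\newcommand{\ba}{\boldsymbol a}
\newcommand{\bu}{\boldsymbol u}
\newcommand{\bw}{\boldsymbol w}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Transcendence of Automatic Continued Fractions\\ in Positive Characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A real number whose partial quotients form an automatic sequence is quadratic or transcendental. For Laurent series over a finite field of characteristic $p$ this is false: the Thue--Morse continued fraction has degree four when $p=2$. We show that all such exceptions are tied to the characteristic. If the partial quotients of a Laurent series form a $k$-automatic sequence and $k$ is not a power of $p$, then the series is quadratic or transcendental. The same holds for primitive morphic sequences whose growth rate is multiplicatively independent of $p$. We also show that a linearly recurrent expansion of an algebraic series must be primitive morphic. In particular, Thue--Morse continued fractions are transcendental in every odd characteristic, and Sturmian continued fractions are transcendental over every finite field.
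\end{abstract}

\section{Introduction}

In 1976 Baum and Sweet~\cite{BS} found a cubic Laurent series over $\FF_2$ whose continued fraction has only finitely many distinct partial quotients. No real algebraic number of degree at least three is expected to behave in this way. Mills and Robbins~\cite{MR} later gave non-quadratic algebraic examples in every odd characteristic. Recall that a Laurent series over a finite field $\FF$ of characteristic $p$ is algebraic over $\FF(T)$ if and only if its sequence of \emph{coefficients} is $p$-automatic~\cite{CKMR}. This led Mend\`es France to ask whether the \emph{partial quotients} of an algebraic series are $p$-automatic whenever they take finitely many values. They are for the examples of Mills and Robbins (see~\cite{All} and the account in~\cite{BH}), whereas the expansion of the Baum--Sweet cubic is morphic but not automatic~\cite{Mk}.

The converse problem is to decide whether a given automatic or morphic continued fraction is algebraic. Over the reals, Bugeaud~\cite{Bug}, following joint work with Adamczewski~\cite{AB05}, used the Subspace Theorem to prove that automatic continued fractions are quadratic or transcendental. In characteristic $p$ already Roth's theorem fails~\cite{Mah}, and so does this dichotomy. Confirming a conjecture of Hu and Han~\cite{HH}, Bugeaud and Han~\cite{BH} proved that in characteristic two the continued fraction given by the Thue--Morse word on any two distinct non-constant polynomials has degree four. Further algebraic $2$-automatic examples appear in~\cite{Hu,HL}. In odd characteristic it is shown in~\cite{BH} that the Thue--Morse continued fraction does not have degree three or less, but its transcendence was left open.

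For coefficient sequences, the role of the characteristic is explained by the theorems of Christol and Cobham: a $k$-automatic series is rational or transcendental unless $k$ is a power of $p$. No counterpart has been available for continued fractions. The known combinatorial criteria for bounded partial quotients rest on Liouville's inequality and require very long periodic stretches; see the discussion in~\cite{AMRS}. They apply neither to the Thue--Morse word nor to the Fibonacci word. The closest result is a recent theorem of Hu and Kalinin~\cite{HK}, in which the partial quotients are \emph{algebraically independent indeterminates}. In that setting they show, for an arbitrary word, that algebraicity forces $p$-automaticity. This does not determine what happens when the letters are polynomials in one variable, since a transcendental series may have algebraic specialisations.

In this paper we prove the missing Cobham-type theorem. Theorem~\ref{thm:cobham} concerns sequences of partial quotients generated by a uniform or a primitive morphism with growth rate $\lambda$. It states that the continued fraction is quadratic or transcendental unless some power of $\lambda$ is a power of $p$. There is no restriction on the finite field or on the non-constant polynomials that serve as letters, and the examples above show that the condition on $\lambda$ cannot be dropped. It follows that a Thue--Morse continued fraction is algebraic if and only if $p=2$. We then turn to words that are not assumed to be morphic. Theorem~\ref{thm:LR} shows that if the expansion of a non-quadratic algebraic series is linearly recurrent, then it is primitive morphic and its growth rate is a rational power of $p$. Theorem~\ref{thm:sturm} deduces that all Sturmian continued fractions are transcendental.

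The proofs use the notion of a \emph{scaling} of a word (Definition~\ref{def:scaling}), that is, a sequence of decompositions into a bounded number of longer and longer blocks. The matrices of these blocks define a function field of positive transcendence degree over a field of constants that contains $\FF(T)$. We first show that an algebraic relation satisfied by the continued fraction survives deformation of the block matrices in this function field. We then differentiate the matrices attached to repetitions in the word, and find that certain traces must be $p^\nu$-th powers for large $\nu$, after a purely inseparable extension of the constants.

Several ingredients have precedents. The auxiliary function in Section~\ref{sec:lift} is of the kind used in Mahler's method, and is modelled on that of Adamczewski and Faverjon~\cite{AF}. A related lifting principle for $S$-unit points is due to Corvaja and Zannier~\cite{CZ}, and Mahler's method for linear systems in characteristic $p$ is developed in~\cite{Fer}. Turning a sequence of points into a function field by means of an ultrapower goes back to Robinson and Roquette~\cite{RR}. Differentiating good approximations is the method of Kolchin~\cite{Kol} and Osgood~\cite{Osg}, and the proof in~\cite{HK} differentiates a continued fraction with respect to its letters. Our use of repeated blocks follows~\cite{AB05,Bug}.

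\section{Preliminaries}

\subsection{Morphic and Linearly Recurrent Words}

Let $\Gamma$ be a finite alphabet. A morphism $\sigma:\Gamma^+\to\Gamma^+$ is \emph{quasi-uniform} with \emph{growth rate} $\lambda>1$ if, for every letter $c$, the length of $\sigma^n(c)$ lies between two positive constant multiples of $\lambda^n$. A $k$-uniform morphism, $k\geq2$, is quasi-uniform with rate $k$. A primitive morphism with Perron--Frobenius eigenvalue $\lambda>1$ is quasi-uniform with rate $\lambda$. An infinite word is \emph{generated by} $\sigma$ if it is the image of an infinite fixed point of $\sigma$ under a letter-to-letter map. It is \emph{$k$-automatic} if $\sigma$ can be taken $k$-uniform, and \emph{primitive morphic} if $\sigma$ can be taken primitive. We refer to~\cite{AS} for background.

An infinite word $\ba$ is \emph{linearly recurrent} if there is a constant $C$ such that each factor of length $n$ occurs in every factor of length $Cn$. Given a non-empty prefix $v$ of such a word, cut $\ba$ at the start of each occurrence of $v$. The pieces are the \emph{return words} to $v$. Numbering them in order of first appearance, we obtain a factorisation $\ba=\varphi_v(\bw_v)$, where the morphism $\varphi_v$ sends $i$ to the $i$-th return word. We call $\bw_v$ a \emph{derived word} of $\ba$. It is the only preimage of $\ba$ under $\varphi_v$, because in any infinite concatenation of return words, $v$ occurs exactly at the starts of the pieces.

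\begin{theorem}[Durand, Host, and Skau~\cite{DHS}; Durand~\cite{Dur1}]\label{thm:durand}
Let $\ba$ be linearly recurrent and not periodic.
\begin{enumerate}
\item There is a constant $C$ such that every non-empty prefix $v$ has at most $C$ return words, each of length between $|v|/C$ and $C|v|$.
\item If $\ba$ has only finitely many derived words, then it is primitive morphic.
\end{enumerate}
\end{theorem}

\subsection{Continued Fractions}

Throughout, $\FF$ is a finite field of characteristic $p$ and $K:=\FF(T)$. The terms algebraic, quadratic, and transcendental refer to $K$ unless stated otherwise. We extend $\deg$ to $\FF((1/T))$ in the usual way.

Fix a finite set $\Sigma\subset\FF[T]$ of non-constant polynomials, of degree at most $D$. For a non-empty word $v=a_1\cdots a_n$ over $\Sigma$, put $\wt(v):=\sum_i\deg a_i$ and
\[
M(v):=\begin{pmatrix}a_1&1\\1&0\end{pmatrix}\cdots\begin{pmatrix}a_n&1\\1&0\end{pmatrix}
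=\begin{pmatrix}Q(v)&Q'(v)\\P(v)&P'(v)\end{pmatrix}.
\]
This matrix has determinant $\pm1$. The entry $Q(v)$ has degree $\wt(v)$, and the other entries have smaller degree.

For $\ba\in\Sigma^\omega$ write $[\ba]:=[0;a_1,a_2,\ldots]\in\FF((1/T))$. We use the following standard facts; see~\cite{Sch}. The series $[\ba]$ is irrational and determines $\ba$. It is quadratic if and only if $\ba$ is eventually periodic. For each non-empty prefix $v$ of $\ba$,
\begin{equation}\label{eq:conv}
\deg\big([\ba]-P(v)/Q(v)\big)<-2\wt(v).
\end{equation}
Since convergents are best approximations, all $f,g\in\FF[T]$, not both zero, satisfy
\begin{equation}\label{eq:bad}
\deg\big(f\,[\ba]+g\big)\geq-\max(\deg f,\deg g)-D.
\end{equation}

\subsection{Commutative Algebra}

We use without comment the Artin--Rees lemma, the existence of Hilbert polynomials, and the fact that adic completions of Noetherian rings are Noetherian. We also need two results of Mac\,Lane. A field extension $F/K_0$ in characteristic $p$ is separable if and only if the $p$-th powers of $K_0$-linearly independent elements are $K_0$-linearly independent. In that case every finite set of generators contains a separating transcendence basis. See~\cite{Eis} for this material.

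In the next two propositions $K_0$ is any field of characteristic $p$, and $A$ is a domain generated as a $K_0$-algebra by a fixed finite set. We write $A_n$ for the $K_0$-span of the products of at most $n$ generators. The fraction field $F$ of $A$ carries a non-Archimedean absolute value $|\cdot|$ that is trivial on $K_0$. The first proposition combines standard properties of Hasse derivatives with Eisenstein's argument on the denominators of algebraic power series.

\begin{proposition}\label{prop:hasse}
If $F/K_0$ is separable, then there are $K_0$-algebra homomorphisms $\Phi_1,\ldots,\Phi_d:F\to F[[s]]$ such that:
\begin{enumerate}
\item each $\Phi_i(f)$ has constant term $f$ and positive radius of convergence;
\item $\Phi_i(A)\subseteq A[[s]]$;
\item if $\Phi_i(f)\equiv f\bmod s^{p^\nu}$ for all $i$, then $f\in K_0F^{p^\nu}$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $t=(t_1,\ldots,t_d)$ be a separating transcendence basis contained in $A$. By Hensel's lemma, the substitution $t_i\mapsto t_i+s$, with the other $t_j$ fixed, extends uniquely to a homomorphism $\Phi_i:F\to F[[s]]$ that is the identity modulo $s$.

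For a generator $x$ of $A$, choose a polynomial $H$ over $K_0$ such that $H(t,x)=0$ and $h:=\partial_xH(t,x)\neq0$. Then
\[
h^{-2}H(t_1,\ldots,t_i+h^2s,\ldots,t_d,\,x+hZ)=Z+as+(\text{terms of degree at least two in }s,Z),
\]
with all coefficients in $A$. Setting this to zero gives a unique solution $Z\in sA[[s]]$, which has positive radius of convergence by the implicit function theorem. By uniqueness, $x+hZ$ is obtained from $\Phi_i(x)$ by substituting $h^2s$ for $s$. This proves Item~1 for the generators, and hence for all of $F$. It also proves Item~2 once we substitute $\Delta s$ for $s$, where $\Delta$ is the product of the elements $h^2$ over all generators. This substitution does not affect Items~1 and~3, so we may ignore it in proving Item~3.

Put $F_\nu:=K_0F^{p^\nu}$. The extension $F/F_\nu(t)$ is both separable and purely inseparable, hence trivial. Thus $f=\sum_\alpha c_\alpha t^\alpha$ with $c_\alpha\in F_\nu$ and $0\leq\alpha_i<p^\nu$. For $r<p^\nu$, the map $\partial_i^{(r)}$ giving the coefficient of $s^r$ in $\Phi_i$ is $F_\nu$-linear. If $\alpha$ has maximal total degree subject to $c_\alpha\neq0$, then applying the maps $\partial_i^{(\alpha_i)}$ to $f$, in any order, gives $c_\alpha$. The hypothesis of Item~3 says that $\partial_i^{(r)}f=0$ for $0<r<p^\nu$. It therefore forces $\alpha=0$.
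\end{proof}

\begin{proposition}\label{prop:finite}
For each positive integer $C$ there is a finite set $S\subset\mathbb R$ such that, for all $\nu\geq0$ and all non-zero $f\in A_{Cp^\nu}\cap K_0F^{p^\nu}$, we have $p^{-\nu}\log|f|\in S$.
\end{proposition}

\begin{proof}
Extend the absolute value to the perfect closure of $F$. It is trivial on the perfect closure $K_0'$ of $K_0$. Each $f$ in the statement equals $g^{p^\nu}$ for some $g\in F':=K_0'F$.

The graded domain $\mathcal A:=\bigoplus_{n\geq0}K_0'A_nZ^n$ is finitely generated over $K_0'$ and has fraction field $F'(Z)$. The element $gZ^C$ is integral over $\mathcal A$, since its $p^\nu$-th power lies in $\mathcal A$. By Noether's finiteness theorem, the integral closure of $\mathcal A$ in $F'(Z)$ is a finitely generated $\mathcal A$-module. So the submodule generated by all the elements $gZ^C$, as $f$ and $\nu$ vary, is generated by finitely many of them. Comparing terms of degree $C$, we see that all the $g$ lie in one finite-dimensional $K_0'$-vector space. Non-zero elements with distinct absolute values are linearly independent over $K_0'$. Hence $|g|$ takes only finitely many values.
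\end{proof}

\section{Scalings}

This section introduces the structure on which our proofs operate. We begin with an example that shows what we shall be looking for.

\subsection{The Thue--Morse Word}\label{sec:TM}

Let $\Sigma=\{a,b\}$, and let $\sigma(a)=ab$ and $\sigma(b)=ba$. For every $j$, the Thue--Morse word $abbabaab\cdots$ is a concatenation of the two blocks $\sigma^j(a)$ and $\sigma^j(b)$, and the order of the blocks does not depend on $j$. For $j\geq1$ the two block matrices have determinant $1$ and the same trace $t_j$. The Cayley--Hamilton theorem gives
\[
t_{j+2}=t_j^2\,(t_{j+1}-2)+2 .
\]
In characteristic two this reads $t_{j+2}/t_{j+1}^2=t_j^2/t_{j+1}$. Thus $t_{j+1}/t_j^2$ takes at most two values, and
\[
t_{j+n}=c\,t_j^{\,2^n},
\]
where $c\in K$ depends only on $n$ and on the parity of $j$. If we regard the elements of $K$ as constants and $t_j$ as a variable, then passing to longer blocks acts on traces as a power of the Frobenius map. We shall see that algebraicity always forces behaviour of this kind. On the other hand, passing to longer blocks multiplies degrees by the growth rate of the morphism. Comparing the two descriptions will give Theorem~\ref{thm:cobham}.

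\subsection{Definition of a Scaling}

\begin{definition}\label{def:scaling}
A \emph{scaling} of $\ba\in\Sigma^\omega$ consists of a finite alphabet $\Gamma$, a word $\bw\in\Gamma^\omega$, morphisms $\varphi_j:\Gamma^+\to\Sigma^+$ for $j\in\mathbb N$, and positive real numbers $N_j\to\infty$, subject to two conditions:
\begin{enumerate}
\item (Comparable Blocks): for each $c\in\Gamma$, the ratio $\wt(\varphi_j(c))/N_j$ tends to a finite limit $\ell(c)>0$;
\item (Prefixes): for each prefix $x$ of $\bw$, the word $\varphi_j(x)$ is a prefix of $\ba$ for all sufficiently large $j$.
\end{enumerate}
\end{definition}

We extend $\ell$ additively to $\Gamma^*$. Note that the Prefix Condition does not require that $\varphi_j(\bw)=\ba$ for any $j$.

\subsection{The Field of a Scaling}\label{sec:field}

Fix a scaling of $\ba$ and a non-principal ultrafilter on $\mathbb N$. Limits in $j$, and the phrase \emph{almost all $j$}, refer to this ultrafilter. Let $K^*$ be the field of sequences $f=(f_j)$ in $K$, two sequences being identified if they agree for almost all $j$. We embed $K$ in $K^*$ as the constant sequences.

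The height of a rational function in lowest terms is the larger of the degrees of its numerator and denominator. For $f\in K^*$, let $\hgt(f)\in[0,\infty]$ be the limit of the height of $f_j$ divided by $N_j$. The elements of finite height form a field. Those of height zero form a subfield $K_0$, which contains $K$. On the elements of finite height,
\[
|f|:=\exp\Big(\lim_j\frac{\deg f_j}{N_j}\Big)
\]
is a non-Archimedean absolute value. For $f\neq0$ it satisfies Liouville's inequality
\begin{equation}\label{eq:liouville}
e^{-\hgt(f)}\leq|f|\leq e^{\hgt(f)},
\end{equation}
and so it is trivial on $K_0$. For matrices and polynomials, $|\cdot|$ denotes the maximum over entries or coefficients.

For $x\in\Gamma^+$, write $M(x)$ for the matrix $(M(\varphi_j(x)))_j$ over $K^*$, and $Q(x)$, $Q'(x)$, $P(x)$, $P'(x)$ for its entries. The empty word is sent to the identity matrix. We have $M(xy)=M(x)M(y)$, $\det M(x)=\pm1$, and
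\begin{equation}\label{eq:size}
|M(x)|=|Q(x)|=|\tr M(x)|=e^{\ell(x)}\qquad(x\in\Gamma^+).
\end{equation}
Let $A$ be the $K_0$-algebra generated by the entries of the matrices $M(c)$, $c\in\Gamma$. Let $F$ be its fraction field and $\widehat F$ the completion of $F$.

\begin{lemma}\label{lem:field}
The extension $F/K_0$ is separable, and $|f|\geq1$ for all non-zero $f\in A$.
\end{lemma}

\begin{proof}
Each $c\in K$ is uniquely of the form $\sum_{r<p}T^rc_r^p$ with $c_r\in K$. Writing $c=P/Q=PQ^{p-1}/Q^p$ shows that the height of $c_r$ is at most that of $c$. Hence $1,T,\ldots,T^{p-1}$ are linearly independent over the field of $p$-th powers in $K^*$, and they span $K_0$ over $K_0^p$.

Suppose that $\sum_ic_if_i^p=0$, with $c_i\in K_0$ and $f_i\in F$. Writing $c_i=\sum_rT^rc_{i,r}^p$ with $c_{i,r}\in K_0$, we get $\sum_ic_{i,r}f_i=0$ for every $r$. If the $f_i$ are linearly independent over $K_0$, then all $c_i$ vanish. This proves separability.

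For the second claim, any $f\in A$ becomes a sequence of polynomials after multiplication by a non-zero element of $K_0$, and non-zero polynomials have non-negative degree.
\end{proof}

For $x\in\Gamma^+$ put
\[
\gamma(x):=\frac{P(x)}{Q(x)},\qquad\rho(x):=\frac{Q'(x)}{Q(x)},\qquad\varepsilon(x):=\frac{\det M(x)}{Q(x)^2}.
\]
The terms of the sequences $\gamma(x)$ and $\rho(x)$ have negative degree, so those of $1+\rho(x)\gamma(y)$ have degree zero. Also $|\varepsilon(x)|=e^{-2\ell(x)}$. The action of $M(x)$ is described by the identities
\begin{gather}
M(x)\binom1z=Q(x)\,(1+\rho(x)z)\binom1{\psi_x(z)},\qquad\text{where }\ \psi_x(z):=\gamma(x)+\frac{\varepsilon(x)z}{1+\rho(x)z},\label{eq:action}\\
\psi_x(z)-\psi_x(z')=\frac{\varepsilon(x)\,(z-z')}{(1+\rho(x)z)(1+\rho(x)z')}.\label{eq:contract}
\end{gather}
In particular $\gamma(xy)=\psi_x(\gamma(y))$, and so $|\gamma(xy)-\gamma(x)|\leq e^{-2\ell(x)}$. For $\bu\in\Gamma^\omega$ we may therefore define $\gamma(\bu)\in\widehat F$ as the limit of $\gamma(x)$ over the prefixes $x$ of $\bu$. It satisfies $|\gamma(\bu)|\leq1$, $|1+\rho(x)\gamma(\bu)|=1$, and $\gamma(x\bu)=\psi_x(\gamma(\bu))$. We set
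\[
\eta:=\gamma(\bw).
\]

\begin{lemma}\label{lem:values}
\leavevmode
\begin{enumerate}
\item If $\bu\in\Gamma^\omega$ and $q\in A[X]$ is non-zero of degree at most one, then $|q(\gamma(\bu))|\geq|q|^{-1}$.
\item If $[\ba]$ is algebraic with minimal polynomial $m\in K[X]$, then $m(\eta)=0$ and $m$ is irreducible over $F$.
\end{enumerate}
\end{lemma}

\begin{proof}
For Item~1 we may multiply $q$ by a non-zero element of $K_0$ and so assume that its coefficients are sequences of polynomials. Let $x$ be a non-empty prefix of $\bu$. Applying~\eqref{eq:conv} and~\eqref{eq:bad} to $[\varphi_j(\bu)]$ and passing to the limit in $j$ gives
\[
\max\big(|q(\gamma(x))|,\ |q|e^{-2\ell(x)}\big)\geq|q|^{-1}.
\]
Now let $x$ grow.

For Item~2, the Prefix Condition and~\eqref{eq:conv} give $|m(\gamma(x))|\leq e^{-2\ell(x)}$ for every non-empty prefix $x$ of $\bw$. Hence $m(\eta)=0$. A proper factorisation of $m$ over $K^*$ would give one over $K$ for almost all $j$.
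\end{proof}

\section{Lifting an Algebraic Relation}\label{sec:lift}

In this section we keep the notation of Section~\ref{sec:field} and assume that $[\ba]$ is algebraic. We scale its minimal polynomial $m$ so that the coefficients lie in $\FF[1/T]$. Our aim is to show that the equation $m(\eta)=0$ comes from a formal identity in the block matrices.

\subsection{The Formal Identity}

Let $R\subset F$ be the $\FF$-algebra generated by $1/T$ and the elements
\[
\gamma(c),\qquad\rho(c),\qquad\varepsilon(c),\qquad\delta(c,c'):=(1+\rho(c)\gamma(c'))^{-1}\qquad(c,c'\in\Gamma).
\]
Write $R_n$ for the $\FF$-span of the products of at most $n$ generators. Let $I$ be the ideal generated by the $\varepsilon(c)$, and let $\widehat R$ be the $I$-adic completion of $R$. The absolute value is at most $1$ on $R$ and at most $\theta^n$ on $I^n$, where $\theta:=\max_c|\varepsilon(c)|<1$. Hence the inclusion $R\subset F$ extends to a homomorphism $\pi:\widehat R\to\widehat F$.

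We lift each $\gamma(\bu)$ to $\widehat R$, keeping track of degrees. Writing $u_1$ for the first letter of $\bu$, define power series $z(\bu)\in ZR[[Z]]$, for all $\bu\in\Gamma^\omega$ simultaneously, by
\[
z(c\bu)=\varepsilon(c)Z\cdot\delta(c,u_1)\,\big(\gamma(u_1)+z(\bu)\big)\sum_{i\geq0}\big(-\delta(c,u_1)\rho(c)\,z(\bu)\big)^i .
\]
This determines the coefficients recursively. By induction on $r$, the coefficient of $Z^r$ in $z(\bu)$ lies in $I^r\cap R_{5r-2}$. To check the degree, give the generators weight $1$ and $Z$ weight $-5$. If $z(\bu)$ has weight at most $-2$, then the four factors on the right have weights at most $-4$, $1$, $1$, and $0$.

Let $g(\bu)\in\widehat R$ be the value of $\gamma(u_1)+z(\bu)$ at $Z=1$. Then $1+\rho(c)g(\bu)$ is a unit of $\widehat R$, and
\begin{equation}\label{eq:formal}
g(c\bu)=\psi_c(g(\bu)).
\end{equation}
Iterating~\eqref{eq:contract} shows that $\pi(g(\bu))=\gamma(\bu)$. Put $G:=m(g(\bw))$, so that $\pi(G)=0$. By the degree bound above, there is a positive integer $C_0$ such that every power of $G$ has an expansion
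\begin{equation}\label{eq:powers}
G^i=\sum_{r\geq0}G_{i,r},\qquad G_{i,r}\in I^r\cap R_{C_0i+5r}.
\end{equation}

\begin{theorem}\label{thm:lift}
There is an element $b\in\widehat R$ such that $\pi(b)\neq0$ and $bG^r=0$ for some $r\geq1$.
\end{theorem}

\begin{proof}
Let $\mathfrak a$ be the ideal of elements of $\widehat R$ that are annihilated by a power of $G$. Suppose for a contradiction that $\pi(\mathfrak a)=0$. Then $\pi$ factors through the Noetherian ring $\overline R:=\widehat R/\mathfrak a$, in which $G$ is not a zero divisor.

By taking a common denominator for the generators, we see that there is a constant $C_1$ such that $\hgt(f)\leq C_1n$ for all $f\in R_n$. Hence~\eqref{eq:liouville} gives
\begin{equation}\label{eq:lower}
|f|\geq e^{-C_1n}\qquad(f\in R_n,\ f\neq0).
\end{equation}
Fix a positive integer $\Lambda$ with $\theta^\Lambda<e^{-C_1}$. Since $\dim_\FF R_n$ is eventually a polynomial in $n$, we can then fix $J$ such that
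\[
(J+1)\dim_\FF R_n>\dim_\FF R_{(5\Lambda+2)n}
\]
for all large $n$.

Let $n\geq C_0J$ be large. By~\eqref{eq:powers}, the linear map
\[
(f_0,\ldots,f_J)\longmapsto\sum_{i=0}^Jf_i\sum_{r<\Lambda n}G_{i,r}
\]
sends $R_n^{J+1}$ into $R_{(5\Lambda+2)n}$, and so has a non-zero kernel. We obtain $f_0,\ldots,f_J\in R_n$, not all zero, such that $\sum_if_iG^i\in I^{\Lambda n}\widehat R$. Let $i$ be the least index with $f_i\neq0$, and put
\[
E:=f_i+f_{i+1}G+\cdots+f_JG^{J-i},
\]
so that $G^iE\in I^{\Lambda n}\widehat R$.

By the Artin--Rees lemma, applied to the ideals generated by $1,G,\ldots,G^J$, there is a constant $C_2$, independent of $n$, such that
\[
G^i\overline R\cap I^{\Lambda n}\overline R\subseteq G^iI^{\Lambda n-C_2}\overline R .
\]
Cancelling $G^i$, we find that the image of $E$ lies in $I^{\Lambda n-C_2}\overline R$. As $\pi(G)=0$, it follows that
\[
|f_i|=|\pi(E)|\leq\theta^{\Lambda n-C_2}.
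\]
For large $n$ this contradicts~\eqref{eq:lower}.
\end{proof}

\subsection{Specialising the Identity}

The first consequence of Theorem~\ref{thm:lift} is that the limit word of a scaling describes $\ba$ exactly.

\begin{proposition}\label{prop:rigid}
We have $\ba=\varphi_j(\bw)$ for infinitely many $j$.
\end{proposition}

\begin{proof}
The $\FF$-algebra $R$ is finitely presented, and the terms of its generators have degree at most zero. So for almost all $j$, sending each generator to its $j$-th term defines a homomorphism $\pi_j:R\to\FF[[1/T]]$. For any fixed $f\in R$ we have $\pi_j(f)=f_j$ for almost all $j$. The elements of $\pi_j(I^n)$ have degree at most $-2n\min_c\wt(\varphi_j(c))$, so $\pi_j$ extends to $\widehat R$. The continued fractions $[\varphi_j(\bu)]$ satisfy the image of the recursion~\eqref{eq:formal} under $\pi_j$. Hence $\pi_j(g(\bu))=[\varphi_j(\bu)]$, by~\eqref{eq:contract}.

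Take $b$ as in Theorem~\ref{thm:lift} and $n$ with $\theta^n<|\pi(b)|$. Write $b=b'+b''$, where $b'\in R$ and $b''\in I^n\widehat R$. Then $|b'|>\theta^n$, so $\deg\pi_j(b')>\deg\pi_j(b'')$ for almost all $j$. For these $j$ we have $\pi_j(b)\neq0$, and therefore
\[
m([\varphi_j(\bw)])=\pi_j(G)=0 .
\]
By the Prefix Condition, $[\varphi_j(\bw)]$ tends to $[\ba]$. Since $m$ has finitely many roots, the two are equal for almost all $j$.
\end{proof}

\subsection{Deforming the Identity}\label{sec:deform}

By Lemma~\ref{lem:field}, Proposition~\ref{prop:hasse} provides homomorphisms $\Phi_1,\ldots,\Phi_d:F\to F[[s]]$. For $0<\kappa<1$, let $\mathcal T$ be the ring of series $\sum_rf_rs^r\in\widehat F[[s]]$ such that $|f_r|\kappa^r\to0$. It is complete for the multiplicative norm $\|\sum_rf_rs^r\|:=\max_r|f_r|\kappa^r$. We fix $\kappa$ so small that
\[
\Phi_i(f)\in\mathcal T\qquad\text{and}\qquad\|\Phi_i(f)-f\|<|f|
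\]
for every $i$, whenever $f$ is a generator of $R$ or one of the elements $Q(c)$. For these $f$, the series $\Phi_i(f)$ is a unit of $\mathcal T$ of norm $|f|$.

Let $\Phi$ be any one of the $\Phi_i$. The norm is at most $1$ on $\Phi(R)$ and at most $\theta^n$ on $\Phi(I^n)$. So the restriction of $\Phi$ to $R$ extends to a homomorphism $\widehat R\to\mathcal T$, again written $\Phi$, whose constant term is $\pi$. Put
\[
\widetilde M(x):=\Phi(M(x)),\qquad\widetilde\gamma(\bu):=\Phi(g(\bu)).
\]
By~\eqref{eq:contract} and~\eqref{eq:formal},
\begin{equation}\label{eq:close}
\|\widetilde\gamma(y\bu)-\widetilde\gamma(y\bu')\|\leq e^{-2\ell(y)}\qquad(y\in\Gamma^+,\ \bu,\bu'\in\Gamma^\omega),
\end{equation}
and the same bound holds for the constant terms $\gamma(y\bu)$ and $\gamma(y\bu')$.

The element $b$ of Theorem~\ref{thm:lift} has $\Phi(b)\neq0$, since the constant term of $\Phi(b)$ is $\pi(b)$. Hence $m(\widetilde\gamma(\bw))=\Phi(G)=0$. A power series that is algebraic over its field of coefficients is constant, so
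\begin{equation}\label{eq:constant}
\widetilde\gamma(\bw)=\eta .
\end{equation}
Thus the block matrices move with $s$, while the value of the continued fraction does not. This has the following consequence for the prefixes of $\bw$.

\begin{lemma}\label{lem:bounded}
Let $\bw=x\bu$ and $\Theta_x:=M(x)^{-1}\widetilde M(x)$. Then $\Theta_x\in\mathrm{SL}_2(A[[s]])$ and $\|\Theta_x\|\leq1$. Moreover, for some unit $\zeta\in\mathcal T$ of norm $1$,
\[
\Theta_x\binom1{\widetilde\gamma(\bu)}=\zeta\binom1{\gamma(\bu)}.
\]
\end{lemma}

\begin{proof}
The first assertion holds because $\Phi(A)\subseteq A[[s]]$ and $\det\widetilde M(x)=\det M(x)=\pm1$. The entries of $M(c)/Q(c)$ lie in $R$, so $\|\widetilde M(x)\|\leq e^{\ell(x)}$. Applying~\eqref{eq:action} one letter at a time, and then~\eqref{eq:constant}, we get
\[
\widetilde M(x)\binom1{\widetilde\gamma(\bu)}=\widetilde\mu\binom1\eta,
\]
where $\widetilde\mu$ is a unit of $\mathcal T$ of norm $e^{\ell(x)}$. Write $L(z):=\left(\begin{smallmatrix}1&0\\z&1\end{smallmatrix}\right)$. Then
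\[
\widetilde V:=L(\eta)^{-1}\,\widetilde M(x)\,L(\widetilde\gamma(\bu))=\begin{pmatrix}\widetilde\mu&\widetilde\beta\\0&\pm\widetilde\mu^{-1}\end{pmatrix},\qquad\|\widetilde\beta\|\leq e^{\ell(x)}.
\]
Let $V$, $\mu$, $\beta$ be the constant terms of $\widetilde V$, $\widetilde\mu$, $\widetilde\beta$, so that $|\mu|=e^{\ell(x)}$. We have
\[
V^{-1}\widetilde V=\begin{pmatrix}\widetilde\mu/\mu&\ \widetilde\beta/\mu-\beta/\widetilde\mu\\0&\mu/\widetilde\mu\end{pmatrix},
\]
which has norm $1$. The remaining assertions follow from $\Theta_x=L(\gamma(\bu))\,V^{-1}\widetilde V\,L(\widetilde\gamma(\bu))^{-1}$.
\end{proof}

\section{Transcendence for Morphic Continued Fractions}

We now come to the Cobham-type theorem.

\begin{theorem}\label{thm:cobham}
Let $\ba\in\Sigma^\omega$ be generated by a quasi-uniform morphism with growth rate $\lambda$. If $[\ba]$ is algebraic of degree at least three, then $\lambda^n=p^\nu$ for some positive integers $n$ and $\nu$.
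\end{theorem}

The proof uses two lemmas, valid for any scaling of a word $\ba$ with $[\ba]$ algebraic. The first says that a repetition in $\bw$ yields either a very good quadratic approximation or a trace in $K_0F^{p^\nu}$. The second says that the former alternative cannot hold all along the word unless $\eta$ has degree at most two over $F$.

\subsection{Repetitions}

Let $H\geq1$. Call $y\in\Gamma^+$ \emph{$H$-quadratic} if there is a non-zero $q\in A[X]$ of degree at most two such that
\begin{equation}\label{eq:quad}
|q|\leq H\qquad\text{and}\qquad|q(\gamma(y\bu))|\leq He^{-2\ell(y)}
\end{equation}
for some $\bu\in\Gamma^\omega$. By~\eqref{eq:close}, these inequalities then hold for every $\bu$.

\begin{lemma}\label{lem:repeat}
Let $x\in\Gamma^*$ and $y,z\in\Gamma^+$ be such that both $xy$ and $xzy$ are prefixes of $\bw$. Let $\nu\geq0$ be an integer with $\kappa^{-2p^\nu}\leq H$. Then either $y$ is $H$-quadratic or $\tr M(z)\in K_0F^{p^\nu}$.
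\end{lemma}

\begin{proof}
Suppose that $y$ is not $H$-quadratic. Write $\bw=xy\bu=xzy\bu'$, and let $\Phi$ be one of the $\Phi_i$. Put
\[
B:=M(xz)M(x)^{-1},\qquad W:=\Theta_{xz}\Theta_x^{-1}=M(xz)^{-1}\,\Phi(B)\,M(x).
\]
By Lemma~\ref{lem:bounded}, $W=\sum_rW_rs^r$ has determinant $1$ and norm at most $1$. Thus each $W_r$ is a matrix over $A$ with $|W_r|\leq\kappa^{-r}$, and $W_0$ is the identity.

Set $\alpha:=\gamma(y\bu)$. By Lemma~\ref{lem:bounded}, up to factors of norm $1$, the matrix $\Theta_x^{-1}$ sends $\binom1\alpha$ to $\binom1{\widetilde\gamma(y\bu)}$, and $\Theta_{xz}$ sends $\binom1{\widetilde\gamma(y\bu')}$ to $\binom1{\gamma(y\bu')}$. Using~\eqref{eq:close} twice, we see that $W\binom1\alpha$ is within $e^{-2\ell(y)}$ of a multiple of $\binom1\alpha$. Hence
\[
\Big\|\begin{pmatrix}\alpha&-1\end{pmatrix}W\binom1\alpha\Big\|\leq e^{-2\ell(y)}.
\]
The polynomial $q_r(X):=\begin{pmatrix}X&-1\end{pmatrix}W_r\binom1X\in A[X]$ therefore satisfies
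\[
|q_r|\leq\kappa^{-r},\qquad|q_r(\alpha)|\leq\kappa^{-r}e^{-2\ell(y)}.
\]
Since $y$ is not $H$-quadratic, $q_r=0$ for all $r<2p^\nu$. This means that $W_r$ is a scalar matrix for these $r$.

So $W$ is congruent modulo $s^{2p^\nu}$ to a scalar $\chi$ with constant term $1$. Taking determinants gives $\chi^2\equiv1\bmod s^{2p^\nu}$, whence $\chi\equiv1\bmod s^{p^\nu}$, including when $p=2$. It follows that $\Phi(B)\equiv B\bmod s^{p^\nu}$. This holds for each of $\Phi_1,\ldots,\Phi_d$, so the entries of $B$ lie in $K_0F^{p^\nu}$ by Proposition~\ref{prop:hasse}. Finally, $B$ is conjugate to $M(z)$.
\end{proof}

\begin{lemma}\label{lem:patch}
Let $y_1,y_2,\ldots\in\Gamma^+$ and $H\geq1$. Suppose that, for every $i$, we have $e^{\ell(y_i)}>H^2$ and the word $y_iy_{i+1}$ is $H$-quadratic. Then $\gamma(y_1y_2\cdots)$ has degree at most two over $F$.
\end{lemma}

\begin{proof}
Put $\alpha_i:=\gamma(y_iy_{i+1}\cdots)$, and let $q_i$ satisfy~\eqref{eq:quad} for the word $y_iy_{i+1}$. We identify a polynomial $q$ of degree at most two with the binary form $X_0^2\,q(X_1/X_0)$. Let $q_i^+\in A[X]$ be the composition of $q_i$ with the linear map $M(y_i)$; it is non-zero. By~\eqref{eq:action},
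\[
M(y_i)=L(\alpha_i)\begin{pmatrix}\mu&\beta\\0&\pm\mu^{-1}\end{pmatrix}L(\alpha_{i+1})^{-1},\qquad|\beta|\leq|\mu|=e^{\ell(y_i)}.
\]
Composition with $L(\alpha)^{\pm1}$ preserves the absolute value of a form when $|\alpha|\leq1$, and the coefficient of $X_0^2$ in $q_i\circ L(\alpha_i)$ is $q_i(\alpha_i)$. Therefore
\begin{equation}\label{eq:transport}
|q_i^+(\alpha_{i+1})|=e^{2\ell(y_i)}|q_i(\alpha_i)|,\qquad|q_i^+|\leq\max\big(|q_i|,\ e^{2\ell(y_i)}|q_i(\alpha_i)|\big).
\end{equation}
Now $e^{2\ell(y_i)}|q_i(\alpha_i)|\leq He^{-2\ell(y_{i+1})}<H^{-3}$, while $|q_i|\geq1$ by Lemma~\ref{lem:field}. Hence $|q_i^+|\leq|q_i|\leq H$.

The polynomials $q_i^+$ and $q_{i+1}$ thus both have absolute value at most $H$, and both take a value of size less than $H^{-3}$ at $\alpha_{i+1}$. Suppose that they are not proportional over $F$. Eliminating $X^2$ between them, or taking $q_{i+1}$ itself if neither involves $X^2$, we obtain a non-zero $q\in A[X]$ of degree at most one with $|q|\leq H^2$ and $|q(\alpha_{i+1})|<H^{-2}$. This contradicts Lemma~\ref{lem:values}(1). So they are proportional.

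By~\eqref{eq:transport} and the inequality $|q_i^+|\leq|q_i|$, the ratios $r_i:=|q_i(\alpha_i)|/|q_i|$ now satisfy $r_{i+1}\geq e^{2\ell(y_i)}r_i$. Since $r_i\leq1$ for all $i$, we conclude that $r_1=0$, that is, $q_1(\alpha_1)=0$.
\end{proof}

\subsection{The Growth Rate}

\begin{proof}[Proof of Theorem~\ref{thm:cobham}]
Write $\ba=\tau(\bw)$, where $\bw=w_1w_2\cdots$ is a fixed point of the quasi-uniform morphism $\sigma:\Gamma^+\to\Gamma^+$ and $\tau:\Gamma\to\Sigma$. Let $M_\sigma$ be the incidence matrix of $\sigma$. The matrices $\lambda^{-j}M_\sigma^j$ are bounded. By Perron--Frobenius theory, the eigenvalues of $M_\sigma$ of modulus $\lambda$ are $\lambda$ times roots of unity. After replacing $\sigma$ by a power, which does not affect the conclusion, we may thus assume that $\lambda^{-j}M_\sigma^j$ converges. Then $\bw$, $\varphi_j:=\tau\circ\sigma^j$, and $N_j:=\lambda^j$ form a scaling of $\ba$, and
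\begin{equation}\label{eq:eigen}
\ell(\sigma(x))=\lambda\,\ell(x)\qquad(x\in\Gamma^+).
\end{equation}

Choose $i_0$ such that each word in $\mathcal Y:=\{w_iw_{i+1}:i\geq i_0\}$ occurs at least twice in $\bw$. For each $y$ in the finite set $\mathcal Y$, fix $x_y\in\Gamma^*$ and $z_y\in\Gamma^+$ such that $x_yy$ and $x_yz_yy$ are prefixes of $\bw$. Their images under any power of $\sigma$ are again prefixes of $\bw$.

For large $n$, put $H_n:=\exp\big(\tfrac13\lambda^n\min_c\ell(c)\big)$, and let $\nu_n$ be the largest integer $\nu$ with $\kappa^{-2p^\nu}\leq H_n$. Then $p^{\nu_n}$ lies between two positive constant multiples of $\lambda^n$.

Suppose that $\sigma^n(y)$ is $H_n$-quadratic for all $y\in\mathcal Y$. By~\eqref{eq:eigen}, Lemma~\ref{lem:patch} applies to the words $\sigma^n(w_i)$, $i\geq i_0$. Their concatenation $\bu$ is a suffix of $\bw=\sigma^n(\bw)$, and $\gamma(\bu)$ has degree at most two over $F$. The same is then true of $\eta\in F(\gamma(\bu))$. This contradicts Lemma~\ref{lem:values}(2), since $\deg m\geq3$.

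By Lemma~\ref{lem:repeat}, for each large $n$ there is therefore some $y\in\mathcal Y$ with
\[
f_n:=\tr M(\sigma^n(z_y))\in K_0F^{p^{\nu_n}}.
\]
This trace is a polynomial in the generators of $A$, of degree at most the length of $\sigma^n(z_y)$. Hence $f_n\in A_{Cp^{\nu_n}}$ for an integer $C$ independent of $n$. By~\eqref{eq:size} and~\eqref{eq:eigen} we have $\log|f_n|=\lambda^n\ell(z_y)$, where $\ell(z_y)>0$. Proposition~\ref{prop:finite} now shows that $\lambda^n/p^{\nu_n}$ takes only finitely many values. It takes the same value at two indices $n<n'$, and then $\lambda^{n'-n}=p^{\nu_{n'}-\nu_n}$.
\end{proof}

\begin{corollary}\label{cor:auto}
Let $\ba\in\Sigma^\omega$ be $k$-automatic and not eventually periodic. If $k$ is not a power of $p$, then $[\ba]$ is transcendental.
\end{corollary}

Thus in odd characteristic the Thue--Morse, period-doubling, Rudin--Shapiro, and paperfolding words, written on any two distinct non-constant polynomials, give transcendental continued fractions. Together with~\cite{BH}, this shows that a Thue--Morse continued fraction is algebraic exactly when $p=2$.

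\section{Linearly Recurrent and Sturmian Words}

\subsection{Algebraic Linearly Recurrent Expansions Are Morphic}

There are uncountably many linearly recurrent words, and only countably many of them are morphic. Proposition~\ref{prop:rigid} shows that all the others give transcendental series.

\begin{theorem}\label{thm:LR}
Let $\ba\in\Sigma^\omega$ be linearly recurrent and not periodic, and suppose that $[\ba]$ is algebraic. Then $\ba$ is generated by a primitive morphism whose growth rate is a rational power of $p$. In particular, each letter of $\ba$ has rational frequency.
\end{theorem}

\begin{proof}
Suppose that $\ba$ has infinitely many derived words. Choose prefixes $v_j$, of lengths $N_j\to\infty$, whose derived words $\bw_{v_j}$ are pairwise distinct, and put $\varphi_j:=\varphi_{v_j}$. By Theorem~\ref{thm:durand}(1), we may pass to a subsequence along which the $\bw_{v_j}$ have a common alphabet $\Gamma$ and converge to a word $\bw$, and along which each ratio $\wt(\varphi_j(c))/N_j$ has a finite positive limit. Every prefix of $\bw$ is a prefix of $\bw_{v_j}$ for large $j$, so these data form a scaling of $\ba$.

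By Proposition~\ref{prop:rigid}, $\ba=\varphi_j(\bw)$ for infinitely many $j$. For these $j$ we have $\bw_{v_j}=\bw$, contrary to the choice of the $v_j$. Hence $\ba$ has finitely many derived words, and it is primitive morphic by Theorem~\ref{thm:durand}(2).

A recurrent word that is not periodic is not eventually periodic, so $[\ba]$ has degree at least three. By Theorem~\ref{thm:cobham}, some power of the incidence matrix has Perron--Frobenius eigenvalue $p^\nu$. The corresponding normalised eigenvector is rational, and it gives the letter frequencies of the fixed point. The letter frequencies of $\ba$ are sums of these.
\end{proof}

\subsection{Sturmian Continued Fractions Are Transcendental}

A \emph{Sturmian word} is a binary word with exactly $n+1$ factors of each length $n$. It is not eventually periodic, and its letters have irrational frequencies $\vartheta$ and $1-\vartheta$. We use the following dichotomy. If the real number $\vartheta$ has bounded partial quotients, then the word is linearly recurrent~\cite{Dur2}. Otherwise, for every $C$ there are finite words $x$ and $y$, with $y$ non-empty, such that the Sturmian word and $xy^\omega$ have a common prefix of length at least $C|xy|$~\cite{AB11}.

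\begin{theorem}\label{thm:sturm}
If $\ba$ is a Sturmian word on two distinct non-constant polynomials of $\FF[T]$, then $[\ba]$ is transcendental.
\end{theorem}

\begin{proof}
If $\ba$ is linearly recurrent, this follows from Theorem~\ref{thm:LR}, as the letter frequencies are irrational.

In the other case Liouville's argument suffices. Suppose that $[\ba]$ is algebraic, necessarily of degree at least three. Given $C$, take $x$ and $y$ as above. The series $[xy^\omega]$ is fixed by the M\"obius transformation of the non-scalar matrix $M(xy)M(x)^{-1}$. So it is a root of a non-zero polynomial $q\in\FF[T][X]$ of degree at most two, whose coefficients have degree at most $2D|xy|$. By~\eqref{eq:conv},
\[
\deg q([\ba])\leq(2D-2C)\,|xy| .
\]
On the other hand $q([\ba])\neq0$, and taking its norm to $K$ gives $\deg q([\ba])\geq-C'|xy|$, where $C'$ depends only on $[\ba]$ and $D$. For large $C$ these bounds are incompatible.
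\end{proof}

\section{Conclusion}

We have shown that an automatic or primitive morphic continued fraction over a finite field can be algebraic of degree at least three only if its growth rate is multiplicatively dependent on the characteristic. For linearly recurrent expansions, we have also shown that the question of Mend\`es France has a positive answer once ``$p$-automatic'' is relaxed to ``morphic with growth rate a rational power of $p$''.

Two problems remain. The first is to decide which $p$-automatic words give algebraic continued fractions. The proof of Theorem~\ref{thm:cobham} provides a necessary condition on the traces of the block matrices, and the identity in Section~\ref{sec:TM} is an instance of it, but we do not know a necessary and sufficient condition. The second is to remove the Comparable Blocks Condition. Our argument does not cover morphisms whose letters grow at different rates, nor arbitrary words of linear factor complexity, because the ring $R$ of Section~\ref{sec:lift} may then need infinitely many generators.

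\begin{thebibliography}{99}

\bibitem{AMRS} F.~Accossato, N.~Murru, G.~Romeo, and G.~Salvatori. Transcendence of continued fractions over function fields and a quantitative version of Uchiyama's theorem. arXiv:2608.15119, 2026.

\bibitem{AB05} B.~Adamczewski and Y.~Bugeaud. On the complexity of algebraic numbers II. Continued fractions. \emph{Acta Math.}, 195:1--20, 2005.

\bibitem{AB11} B.~Adamczewski and Y.~Bugeaud. Nombres r\'eels de complexit\'e sous-lin\'eaire: mesures d'irrationalit\'e et de transcendance. \emph{J. Reine Angew. Math.}, 658:65--98, 2011.

\bibitem{AF} B.~Adamczewski and C.~Faverjon. A new proof of Nishioka's theorem in Mahler's method. \emph{C. R. Math. Acad. Sci. Paris}, 361:1011--1028, 2023.

\bibitem{All} J.-P. Allouche. Sur le d\'eveloppement en fraction continue de certaines s\'eries formelles. \emph{C. R. Acad. Sci. Paris S\'er. I Math.}, 307:631--633, 1988.

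\bibitem{AS} J.-P. Allouche and J.~Shallit. \emph{Automatic Sequences: Theory, Applications, Generalizations}. Cambridge University Press, 2003.

\bibitem{BS} L.~E. Baum and M.~M. Sweet. Continued fractions of algebraic power series in characteristic 2. \emph{Ann. of Math.}, 103:593--610, 1976.

\bibitem{Bug} Y.~Bugeaud. Automatic continued fractions are transcendental or quadratic. \emph{Ann. Sci. \'Ec. Norm. Sup\'er.}, 46:1005--1022, 2013.

\bibitem{BH} Y.~Bugeaud and G.-N. Han. The Thue--Morse continued fractions in characteristic 2 are algebraic. \emph{Acta Arith.}, 214:1--22, 2024.

\bibitem{CKMR} G.~Christol, T.~Kamae, M.~Mend\`es France, and G.~Rauzy. Suites alg\'ebriques, automates et substitutions. \emph{Bull. Soc. Math. France}, 108:401--419, 1980.

\bibitem{CZ} P.~Corvaja and U.~Zannier. $S$-unit points on analytic hypersurfaces. \emph{Ann. Sci. \'Ec. Norm. Sup\'er.}, 38:76--92, 2005.

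\bibitem{Dur1} F.~Durand. A characterization of substitutive sequences using return words. \emph{Discrete Math.}, 179:89--101, 1998.

\bibitem{Dur2} F.~Durand. Linearly recurrent subshifts have a finite number of non-periodic subshift factors. \emph{Ergodic Theory Dynam. Systems}, 20:1061--1078, 2000. Corrigendum and addendum, 23:663--669, 2003.

\bibitem{DHS} F.~Durand, B.~Host, and C.~Skau. Substitutional dynamical systems, Bratteli diagrams and dimension groups. \emph{Ergodic Theory Dynam. Systems}, 19:953--993, 1999.

\bibitem{Eis} D.~Eisenbud. \emph{Commutative Algebra with a View Toward Algebraic Geometry}. Springer, 1995.

\bibitem{Fer} G.~Fernandes. M\'ethode de Mahler en caract\'eristique non nulle: un analogue du th\'eor\`eme de Ku.~Nishioka. arXiv:1707.08033.

\bibitem{Hu} Y.~Hu. Algebraic automatic continued fractions in characteristic 2. \emph{Int. Math. Res. Not.}, 2024(9):7255--7280.

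\bibitem{HH} Y.~Hu and G.-N. Han. On the algebraicity of Thue--Morse and period-doubling continued fractions. \emph{Acta Arith.}, 203:353--381, 2022.

\bibitem{HK} Y.~Hu and N.~Kalinin. Automaticity and gap criteria for algebraic continued fractions in finite characteristics. arXiv:2612.06447, 2026.

\bibitem{HL} Y.~Hu and A.~Lasjaunias. Period-doubling continued fractions are algebraic in characteristic 2. \emph{Ann. Inst. Fourier}, 74:1809--1817, 2024.

\bibitem{Kol} E.~R. Kolchin. Rational approximation to solutions of algebraic differential equations. \emph{Proc. Amer. Math. Soc.}, 10:238--244, 1959.

\bibitem{Mah} K.~Mahler. On a theorem of Liouville in fields of positive characteristic. \emph{Canad. J. Math.}, 1:397--400, 1949.

\bibitem{MR} W.~H. Mills and D.~P. Robbins. Continued fractions for certain algebraic power series. \emph{J. Number Theory}, 23:388--404, 1986.

\bibitem{Mk} M.~Mkaouar. Sur le d\'eveloppement en fraction continue de la s\'erie de Baum et Sweet. \emph{Bull. Soc. Math. France}, 123:361--374, 1995.

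\bibitem{Osg} C.~F. Osgood. Effective bounds on the ``Diophantine approximation'' of algebraic functions over fields of arbitrary characteristic and applications to differential equations. \emph{Indag. Math.}, 37:105--119, 1975.

\bibitem{RR} A.~Robinson and P.~Roquette. On the finiteness theorem of Siegel and Mahler concerning Diophantine equations. \emph{J. Number Theory}, 7:121--176, 1975.

\bibitem{Sch} W.~M. Schmidt. On continued fractions and Diophantine approximation in power series fields. \emph{Acta Arith.}, 95:139--166, 2000.

\end{thebibliography}

\end{document}
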